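# Obstructions to special Lagrangian smoothings without a decay hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haskins and Pacini proved that the special Lagrangian cones over $SU(n)/SO(n)$, $SU(n)$ and $SU(2n)/Sp(n)$ have no asymptotically conical smoothings of rate $\lambda\le 0$. We treat all rates $\lambda<2$. For $n\ge3$ none of these cones has an exact embedded smoothing, and two infinite subfamilies have no smoothing at all. Below an explicit rate $\lambda_*>1$, the only special Lagrangian currents asymptotic to the cone are its translates.

This rate cannot be improved in general. By solving a Monge–Ampère equation on a strip, we construct exact immersed smoothings of rate $\lambda_*$ of the cones over $SU(4)/SO(4)$ and $SU(4)$.

## 1 Introduction

Suppose that a singular special Lagrangian (SL) submanifold of a Calabi–Yau manifold has an isolated singularity modelled on a cone $C\subset\mathbb C^N$. To remove the singularity by gluing, one needs a smooth SL submanifold of $\mathbb C^N$ asymptotic to $C$. Such a *smoothing* has a rate $\lambda<2$, meaning that its distance from $C$ at radius $r$ is $O(r^{\lambda-1})$.

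Haskins and Pacini [12, Theorem 2.11] found three infinite families of cones with no smoothing of rate $\lambda\le0$. We denote them by $C_{d,n}$, where $d=1,2,4$ and $n\ge3$. Their links are $SU(n)/SO(n)$, $SU(n)$ and $SU(2n)/Sp(n)$ respectively. The decay hypothesis forces a smoothing to inherit the symmetries of the cone. For $n\geq4$ the cones carry infinitesimal deformations of rates between $1$ and $2$ which break these symmetries, so the hypothesis is a real restriction.

This paper addresses three questions.

1. Up to what rate does the nonexistence theorem hold?
2. For which cones, or which smoothings, can the decay hypothesis be dropped?
3. Can it always be dropped?

For the first question, put $\lambda_*=2$ if $n=3$. If $n\geq4$, let $\lambda_*\in(1,2)$ be the positive root of
$$\lambda(\lambda+N-2)=(n-2)(dn+2),\qquad N=n+\tfrac12dn(n-1).\tag{1.1}$$
Thus $\lambda_*\to2$ as $n\to\infty$. We prove that **every SL integral current asymptotic to $C_{d,n}$ with rate $\lambda<\lambda_*$ is a translate of $C_{d,n}$** (Theorem 2.2).

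The second question has two answers.

- **If $d=1$ and $n$ is odd, or if $d=4$ and $2n$ is not a power of $4$, there is no smoothing of any rate**, not even an immersed one (Theorem 2.3).
- **No cone $C_{d,n}$ has an exact embedded smoothing of any rate** (Theorem 2.6).

The answer to the third question is negative once immersions are allowed. **The cones $C_{1,4}$ and $C_{2,4}$ have exact immersed smoothings of rate $\lambda_*$** (Theorem 4.1). For these two cones the rate in Theorem 2.2 is therefore optimal, and the word "embedded" in Theorem 2.6 is necessary.

Two points are not settled here. For the cones with $n\ge4$ outside Theorem 2.3, we do not exclude non-exact embedded smoothings of rate $\lambda\ge\lambda_*$. We also do not know whether $\lambda_*$ is optimal in Theorem 2.2 when $n\ge5$.

Section 2 contains the nonexistence results. In Section 3 we reduce the case $n=4$ to a Monge–Ampère equation and find a convex solution. In Section 4 we show that this solution closes up to a smooth immersion. Appendix A discusses related work and the origin of the methods.

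## 2 Nonsmoothable special Lagrangian singularities

### 2.1 Asymptotically conical cycles

An *SL cycle* is a locally integral $N$-current in $\mathbb C^N$, without boundary, calibrated by $\operatorname{Re}\Omega$. Let $C$ be an SL cone with smooth connected link $\Sigma$ and inclusion $\iota$.

An SL cycle is *asymptotic to $C$ with rate $\lambda<2$* if, outside a compact set, it is a multiplicity one submanifold parametrized by a map $\Psi$ on $\Sigma\times(r_0,\infty)$ with
$$|\nabla^j(\Psi-\iota)|=O(r^{\lambda-1-j}),\qquad j=0,1 .$$
A *smoothing of rate $\lambda$* is a proper SL immersion $L\to\mathbb C^N$ whose image is such a cycle. It is *exact* if the Liouville form pulls back to an exact form on $L$. In topological statements we regard $L$ as a compact manifold with boundary $\Sigma$.

We use two standard facts [16, §7]; all the estimates hold with derivatives.

**(A)** If $b_1(\Sigma)=0$ and $0<\lambda<2$, then the end is the graph of $d\varphi$ in a conical Lagrangian neighbourhood of $C$. Here $\varphi=O(r^\lambda)$ and $\Delta_C\varphi=O(r^{2\lambda-4})$.

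**(B)** Suppose that $v=O(r^\lambda)$ and $\Delta_Cv=O(r^{\lambda'-2})$, where $\lambda'<\lambda$ is not the order of a homogeneous harmonic function on $C$. Then $v$ is a finite sum of homogeneous harmonic functions of orders in $(\lambda',\lambda]$, plus a term $O(r^{\lambda'})$.

### 2.2 The cones

| $d$ | $\mathbb C^N$ | $G$ | action | $\Sigma$ |
|---|---|---|---|---|
| 1 | symmetric $n\times n$ matrices | $SU(n)$ | $AZA^T$ | $SU(n)/SO(n)$ |
| 2 | all $n\times n$ matrices | $SU(n)$ | $AZ$ | $SU(n)$ |
| 4 | skew $2n\times2n$ matrices | $SU(2n)$ | $AZA^T$ | $SU(2n)/Sp(n)$ |

The cone $C=C_{d,n}$ consists of the nonnegative multiples of the unitary matrices of determinant $1$. For $d=4$ one instead fixes the Pfaffian to be that of the standard symplectic matrix. We always take $n\ge3$; the cone $C_{4,2}$ is a plane. We normalize $\Omega$ so that $C$ is calibrated.

The determinant, or the Pfaffian, has degree $n$. Hence
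$$e^{is}\Sigma\cap\Sigma=\emptyset\qquad\text{for }0<s<2\pi/n.\tag{2.1}$$
The moment map $\mu$ of $G$ is a multiple of the traceless part of $ZZ^*$, so $\mu^{-1}(0)=\mathbb C\cdot\Sigma$.

The following is contained in Ohnita's computations [21].

**Lemma 2.1.** *The homogeneous harmonic functions on $C$ with order in $(0,\lambda_*)$ are the restrictions of real linear functions.*

*Proof.* The link is a symmetric space with restricted root system $A_{n-1}$ and multiplicity $d$. By the Cartan–Helgason theorem [13], $L^2(\Sigma)$ has one irreducible summand for each dominant weight $w$ of $A_{n-1}$. The eigenvalue on this summand is proportional to $|w|^2+d\langle w,w_1+\dots+w_{n-1}\rangle$, where the $w_i$ are the fundamental weights.

The linear functions fill the summands $w_1$ and $w_{n-1}$. They have eigenvalue $N-1$ because $\Sigma$ is minimal, so the constant of proportionality is $n$. Thus $w_i$ has eigenvalue $\frac12i(n-i)(dn+2)$. Since $n\langle w_i,w_j\rangle\ge1$, every other nonzero weight has eigenvalue at least $2(N-1)+2=2N$. Finally, order $\lambda$ corresponds to eigenvalue $\lambda(\lambda+N-2)$. ∎

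### 2.3 Nonsmoothability I: rates below $\lambda_*$

**Theorem 2.2.** *An SL cycle $T$ asymptotic to $C_{d,n}$ with rate $\lambda<\lambda_*$ is a translate of $C_{d,n}$. In particular there is no smoothing of rate $\lambda<\lambda_*$.*

*Proof.* We may assume that $\lambda>1$. By (A), (B) and Lemma 2.1, we can replace $\lambda$ by any number greater than $\max(1,2\lambda-2)$. After finitely many steps $\lambda$ is close to $1$. One more step shows that $\varphi$ is a linear function plus $O(r^{1/2})$. After a translation, $T$ therefore has rate $1/2$.

Each component $\mu_\xi$ of $\mu$ is a traceless Hermitian quadratic form, so its Hessian has zero trace on every Lagrangian plane. It is thus harmonic on the end of $T$. It vanishes on $C$, so on the end $\mu_\xi=O(r^{1/2})$ and $\Delta_C\mu_\xi=O(r^{-3})$. By (B), $\mu$ tends to a constant $c$ along the end.

For $\epsilon>0$, the functions $v=\pm\mu_\xi+\epsilon|Z|^2$ satisfy $\operatorname{div}_T\nabla v=2N\epsilon>0$. Their maxima on $\operatorname{spt}T\cap\overline B_R$ are attained on $\partial B_R$. Otherwise the first variation formula would fail for the field $\chi(v)\nabla v$, with $\chi\geq0$ nondecreasing and zero up to the boundary maximum. Letting $\epsilon\to0$ and then $R\to\infty$ gives $\mu=c$ on $\operatorname{spt}T$.

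The Hamiltonian vector fields of $G$ are then tangent to the end, so $c$ annihilates $[\mathfrak g,\mathfrak g]=\mathfrak g$. Hence $\operatorname{spt}T\subset\mathbb C\cdot\Sigma$.

The manifold $\mathbb C^*\cdot\Sigma$ is coisotropic of dimension $N+1$, with characteristic leaves $s\Sigma$ for $s\in\mathbb C^*$. An SL plane tangent to it contains the tangent space of $s\Sigma$, and $s^{N-1}ds$ is real on that plane. So $T$ is tangent to the codimension one foliation whose leaves are $\gamma\cdot\Sigma$, where $\gamma$ is a component of $\{\operatorname{Im}s^N=\text{const}\}$ in $\mathbb C^*$. By the constancy theorem, $T$ is a locally finite sum of leaves.

Every leaf is unbounded, and it has two ends at infinity unless $\gamma$ is a ray. Since $T$ has a single end, of multiplicity one and asymptotic to $C$, we conclude that $T=C$. ∎

### 2.4 Nonsmoothability II: characteristic numbers

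**Theorem 2.3.** *Suppose that $d=1$ and $n$ is odd, or that $d=4$ and $2n$ is not a power of $4$. Then no compact oriented manifold with boundary $\Sigma$ has a Lagrangian immersion in $\mathbb C^N$ whose Gauss map on $\Sigma$ is homotopic to that of $C_{d,n}$. In particular $C_{d,n}$ has no smoothing of any rate.*

*Proof.* Let $c_j\in H^{4j+1}(U(N);\mathbb R)$ be the cohomology suspension of $\mathrm{ch}_{2j+1}$. It is primitive and invariant under transposition. Compose the Gauss map with the map $U(N)/O(N)\to U(N)$, $[U]\mapsto UU^T$, and pull back $c_j$. This gives the Borel classes $\beta_j$ of a Lagrangian immersion. By Stokes' theorem, it suffices to find a product of the $\beta_j$ which is a nonzero top class on $\Sigma$.

Let $\varrho:G\to U(N)$ be the representation. Lifted to $G$, the map above is $A\mapsto\varrho(A)U_0\varrho(A)^T$ with $U_0$ constant. So $\beta_j$ lifts to $2\varrho^*c_j$.

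Suspension kills decomposable classes. Modulo decomposables, the formula for the weights of a symmetric or exterior square gives
$$\mathrm{ch}_{2j+1}(\mathrm{Sym}^2\mathbb C^n)\equiv(n+4^j)\,\mathrm{ch}_{2j+1}(\mathbb C^n),\qquad 
\mathrm{ch}_{2j+1}(\Lambda^2\mathbb C^{2n})\equiv(2n-4^j)\,\mathrm{ch}_{2j+1}(\mathbb C^{2n}).$$
Put $l=(n-1)/2$ if $d=1$ and $l=n-1$ if $d=4$. Under our hypotheses, $\beta_1,\dots,\beta_l$ lift to nonzero multiples of the exterior generators $x_5,x_9,\dots,x_{4l+1}$ of $H^*(G;\mathbb R)$. Their product is therefore nonzero. Its degree is $l(2l+3)=N-1$. ∎

**Remark 2.4.** The links $SU(2n)/Sp(n)$ are nullcobordant, so this obstruction is finer than the cobordism class. Their Pontrjagin numbers vanish because $T\Sigma\otimes\mathbb C$ is stably trivial. Their Stiefel–Whitney numbers vanish by a theorem of Conner and Floyd [6], since the group of diagonal sign matrices in $SU(2n)$ has no fixed point on $\Sigma$.

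### 2.5 Nonsmoothability III: exact embedded smoothings

Put $q=2N/n=2+d(n-1)$.

**Lemma 2.5.** *Let $L$ be an exact embedded smoothing of $C_{d,n}$. Then $H^j(L,\Sigma;\mathbb F_2)=0$ for $j<q$. If $L$ is spin, the same holds over every field.*

*Proof.* Cut off the function $\varphi$ of (A) at a large radius. This gives an exact embedded Lagrangian $L'\cong L$ which equals $C$ near infinity and has an arbitrarily small Lagrangian angle $\theta'$. Grade $e^{is}L'$ by $\theta'+Ns$.

We use the following properties of Floer cohomology for graded exact Lagrangians with conical ends [8, §3], [22].

- It is defined when the links are disjoint, and it is invariant under exact isotopies keeping them disjoint.
- For small $s>0$, the group $HF^*(L',e^{is}L')$ is the Morse cohomology of the exhausting function $|Z|^2$ on $L'$. That is, it equals $H^*(L)$.
- A transverse intersection of Lagrangians with gradings $\theta_0,\theta_1$ has degree $(\phi_1+\dots+\phi_N+\theta_0-\theta_1)/\pi$, where $\phi_i\in(0,\pi)$ are the characteristic angles [15, §2].

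By (2.1), $HF^*(L',e^{is}L')\cong H^*(L)$ for all $s\in(0,2\pi/n)$. Take $s$ close to $2\pi/n$ and perturb slightly to achieve transversality. Then $Ns/\pi$ is close to $q$, so every generator has degree less than $N-q+1$. Hence $H^j(L)=0$ for $j>N-q$. Lefschetz duality finishes the proof. ∎

**Theorem 2.6.** *No cone $C_{d,n}$ has an exact embedded smoothing of any rate. In particular, an embedded smoothing must have $b_1(L)>0$.*

*Proof.* Let $L$ be an exact embedded smoothing. The classes on $\Sigma$ which extend to $L$ form a subring closed under cohomology operations. This subring does not contain the top class. Whenever Lemma 2.5 applies, it contains all classes of degree at most $q-2$.

The rings $H^*(\Sigma)$ used below are exterior algebras whose last generator has degree $q-1$; see [20] for these rings and their Steenrod operations. It suffices to show that the last generator extends.

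*The cases $d=2,4$.* Here $H^2(\Sigma;\mathbb F_2)=0=H^2(L,\Sigma;\mathbb F_2)$, so $L$ is spin and we may use any coefficient field $\mathbb F_p$. The ring $H^*(SU(n);\mathbb F_p)$ has generators $x_3,\dots,x_{2n-1}$ with
$$\mathcal P^1x_{2i+1}=i\,x_{2i+2p-1},$$
where $\mathcal P^1$ means $Sq^2$ if $p=2$.

If $d=2$, choose a prime $p$ dividing $n-1$ and put $i=n-p\geq 1$. Then $i\equiv1\pmod p$, so $x_{2n-1}=\mathcal P^1x_{2i+1}$ extends.

If $d=4$, then $H^*(\Sigma;\mathbb F_p)$ is the subring $\Lambda(x_5,x_9,\dots,x_{4n-3})$ of $H^*(SU(2n);\mathbb F_p)$. Choose a prime $p$ dividing $2n-3$, and put $i=2n-1-p$. This number is even, at least $2$, and congruent to $2$ modulo the odd prime $p$. So $x_{4n-3}=\frac12\mathcal P^1x_{2i+1}$ extends.

*The case $d=1$.* By Theorem 2.3 we may assume that $n$ is even. We have $H^*(\Sigma;\mathbb F_2)=\Lambda(w_2,\dots,w_n)$, where the $w_i$ now denote the Stiefel–Whitney classes of the bundle $SU(n)\times_{SO(n)}\mathbb R^n$. The complexification of this bundle is trivial.

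If $n\equiv2\pmod4$, Wu's formula gives $Sq^2w_{n-2}=w_n+w_2w_{n-2}$. So $w_n$ extends.

If $n=4i$, we use the formula of Wu and Thomas [24] for the Pontrjagin square of an oriented bundle:
$$\mathfrak P(w_{2i})=(p_i\bmod4)+\jmath_*\Big(w_{4i}+\sum_{0<j<i}w_{2j}w_{4i-2j}\Big).$$
Here $\jmath:\mathbb Z/2\to\mathbb Z/4$ is the inclusion. In our case $p_i=0$, so $\jmath_*w_n$ extends. Equivalently $\jmath_*\delta w_n=0$, where $\delta w_n\in H^{n+1}(L,\Sigma;\mathbb F_2)$.

The kernel of $\jmath_*$ on this group is the Bockstein image of $H^n(L,\Sigma;\mathbb F_2)$. The latter vanishes because $n<q$. Hence $\delta w_n=0$, and $w_n$ extends. ∎

## 3 A Monge–Ampère equation for $n=4$

From now on $n=4$ and $d\in\{1,2\}$. We write $\lesssim$ for an inequality up to a constant factor, and we put
$$a=d+1,\qquad b=2d,\qquad B=b+1,\qquad M=a+B=N/2 .$$

### 3.1 Reduction to two dimensions

For $d=1$ let $H=Sp(2)\subset SU(4)$. Its representation on $\mathbb C^{10}$ is the complexified adjoint representation.

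For $d=2$ let $H=Sp(2)\times Sp(2)$ act by left and right multiplication. This is the complexified isotropy representation of $Sp(4)/(Sp(2)\times Sp(2))$.

In both cases $H$ preserves $C$ and a Lagrangian real form $V$. The complexified Cartan subspace $\mathbb C^2$ consists of the matrices
$$\begin{pmatrix}0&\operatorname{diag}(z_1,z_2)\\ \operatorname{diag}(z_1,z_2)&0\end{pmatrix}\quad(d=1),\qquad \operatorname{diag}(z_1,z_1,z_2,z_2)\quad(d=2).$$
We scale the metric so that $z_1,z_2$ are unitary coordinates. The root system has type $B_2$. The *walls* $z_i=0$ have multiplicity $a$, and the walls $z_1=\pm z_2$ have multiplicity $b$.

An $H$-orbit meets $\mathbb C^2$ in at most one orbit of the Weyl group $W$. The zero set of the moment map of $H$ is $H\cdot\mathbb C^2$, so $C=H\cdot\{z_2=\bar z_1\}$.

Off the walls, the orbit through $z$ is a fixed simply connected space $H/H_0$. Its tangent space is $\bigoplus\alpha(z)V_\alpha$, summed over the real root spaces $V_\alpha\subset V$. Consequently, on the orbit of a surface in $\mathbb C^2$, the symplectic form is pulled back from $\mathbb C^2$, and $\Omega$ is a constant multiple of
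$$(z_1z_2)^a(z_1^2-z_2^2)^b\,dz_1\wedge dz_2\wedge\mathrm{vol}_{H/H_0}.$$

Introduce coordinates $u\in\mathbb C^*$ and $\eta=\sigma+it$ by
$$z_1+z_2=ue^{\eta/2},\qquad z_1-z_2=iue^{-\eta/2}.$$
Then $|z|^2=|u|^2\cosh\sigma$, and $\Omega$ becomes a real multiple of $d\theta\wedge\mathrm{vol}_{H/H_0}$, where
$$\theta=P\,d\eta,\qquad P=u^N\cosh^a\eta .\tag{3.1}$$
The group $W$ acts on $\eta$ through $\eta\mapsto-\eta$ and $\eta\mapsto\eta+i\pi$. So the strip
$$D=\{0<t<\pi/2\}$$
embeds in $\mathbb{CP}^1/W$. Moreover:

- the set $\{t=0,\ u>0\}$ parametrizes the principal orbits of $C$, each once;
- each half of the line $t=\pi/2$, with suitable $\arg u$, does the same for the plane $V$;
- the walls correspond to three *vertices*, namely $\sigma=\pm\infty$ and $\eta=i\pi/2$.

Write $s=\operatorname{sech}^2\sigma$, $\tau=\tanh\sigma$ and $Q=1-s\sin^2t$. Give $D$ the metric $g=e^{2\psi}|d\eta|^2$, where
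$$e^\psi=|\cosh\eta|^a\operatorname{sech}^M\sigma=Q^{a/2}\operatorname{sech}^B\sigma .$$
Its curvature is $\kappa=Mse^{-2\psi}>0$. Norms, Hessians and convexity refer to $g$ unless stated otherwise.

We identify the covector $p=p_\sigma d\sigma+p_tdt$ with
$$P=-(p_t+ip_\sigma).\tag{3.2}$$
Then $|p|=|z|^N$. A function $f$ without critical points thus defines, locally, a surface in $\mathbb C^2$: the graph of $df$.

**Lemma 3.1.** *On the graph of $df$ we have*
$$d\theta=\Delta f\,dA,\qquad \omega=-\frac{|\nabla f|^{1/M}}{2N}\left(\frac{\det\nabla^2f}{M|\nabla f|^2}-\kappa\right)dA .$$

*Proof.* By (3.2), $\theta=*df-i\,df$. This gives the first formula.

The form $2\omega$ is the differential of $|z|^2(d\arg u+\frac12\tau\,dt)$. By (3.1) and (3.2), this $1$-form equals $-N^{-1}|\nabla f|^{1/M}\varpi$, where
$$\varpi=d\arg(f_\sigma+if_t)+*d\psi .$$
The form $\varpi$ is the connection form of the unit vector field $\nabla f/|\nabla f|$. Hence $d\varpi=-\kappa\,dA$ and $d\log|\nabla f|\wedge\varpi=|\nabla f|^{-2}\det\nabla^2f\,dA$. The second formula follows. ∎

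We therefore seek a convex solution of
$$\det\nabla^2f=M\kappa|\nabla f|^2\tag{3.3}$$
which vanishes on $t=\pi/2$ and blows up on $t=0$.

### 3.2 Barriers

A *strict subsolution* is a function with positive definite Hessian which satisfies (3.3) with $>$ in place of $=$. A *supersolution* is a function which satisfies (3.3) with $\le$ wherever its Hessian is positive definite. Both notions are preserved by multiplication by positive constants.

Put $E=Q^{-1}\sin t\cos t$ and $F=Q^{-1}\sin^2t$. Since $Q=\cos^2t+\tau^2\sin^2t$, we have
$$\sin t\cos t\le E\le\tan t,\qquad F\le\tan^2t,\qquad\tau^2F\le1.$$
Also $\psi_\sigma=-\tau(B-asF)$ and $\psi_t=-asE$.

Let $f=h(t)\operatorname{sech}^B\sigma$. After division by $\operatorname{sech}^B\sigma$, the $\sigma\sigma$, $tt$ and $\sigma t$ entries of $\nabla^2f$ are $sX$, $Y$ and $-as\tau(Fh'+BEh)$, where
$$X=B(a\tau^2F-1)h-aEh',\qquad Y=h''+asEh'+B\tau^2(B-asF)h .$$
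So $\det\nabla^2f-M\kappa|\nabla f|^2$ has the same sign as
$$\mathcal E(h)=XY-a^2s\tau^2(Fh'+BEh)^2-M^2(h'^2+B^2\tau^2h^2).$$

Let $k$ be the positive root of
$$(ak-B)(k+1)=M^2k .$$
Then $ak>B$ and $k>M-1\geq 4$. The number $\lambda=2-N/(k+1)$ is positive and satisfies $\lambda(\lambda+N-2)=4B=8d+4$. Comparing with (1.1), we find
$$\lambda_*=2-\frac N{k+1}.\tag{3.4}$$

**Lemma 3.2.** *There are smooth positive functions $h_-\le h_+$ on $(0,\pi/2)$ with the following properties.*

1. *Both satisfy $t^kh_\pm\to1$ as $t\to0$. Near $\pi/2$, the function $h_+$ is constant and $h_-$ decays faster than any power of $\cos t$.*
2. *The function $f_-=h_-\operatorname{sech}^B\sigma$ is a strict subsolution on $D$.*
3. *The function $f_+=h_+\operatorname{sech}^B\sigma$ is a supersolution on $D$.*

*Moreover, $\cos^{a+1}t\,\operatorname{sech}^B\sigma$ is a supersolution for $t$ near $\pi/2$.*

*Proof.* Put $\Phi(\nu)=(a\nu-B)(\nu^2+k)-M^2\nu^2$. Then $\Phi(k)=0$, and for $\nu\ge k$ we have
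$$(\Phi/\nu^2)'=a-ak/\nu^2+2Bk/\nu^3\ge a/2 .$$

*The subsolution.* Let $h_-=t^{-k}\exp(-\Lambda\int_0^t\sec^5)$ with $\Lambda\ge1$. Put $\nu=-th_-'/h_-=k+\Lambda t\sec^5t$. For small $t$, uniformly in $\sigma$ and $\Lambda$,
$$X/h_-=a\nu-B+O(t^2\nu),\qquad t^2Y/h_-=\nu^2+k+O(t^2\nu),$$
and hence
$$t^2\mathcal E/h_-^2=\Phi(\nu)+O(t^2\nu^3).$$
Now $\Phi(\nu)\ge\frac a2\nu^2(\nu-k)$ and $\nu-k\ge t$. So $X>0$ and $\mathcal E>0$ on an interval $(0,t_0]$ independent of $\Lambda$.

For $t\ge t_0$ we have $\nu\gtrsim\Lambda\sec^5t$ and $|\nu'|\lesssim\nu\sec t$. When $\Lambda$ is large this gives $X\gtrsim h_-\nu\cos t$ and $Y\gtrsim h_-\nu^2$. Thus $XY\gtrsim\Lambda h_-^2\nu^2\sec^4t$, whereas the other terms of $\mathcal E$ are $O(h_-^2\nu^2\sec^4t)$. Fixing a large $\Lambda$ proves (2).

*The supersolution.* Put $h_0=t^{-k}e^t$ and $h_+=\chi h_0+A$. Here $A$ is a large constant, and $\chi$ is a cutoff equal to $1$ on $(0,t_1]$ and to $0$ beyond $2t_1$. We take $t_1$ so small that $a\tau^2F\le1/2$ for $t\le2t_1$.

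Suppose that $t\le t_1$ and $X(h_+)>0$. Then $h_+\lesssim h_0$, with a constant independent of $A$, and $X(h_+)\le X(h_0)$. Therefore
$$\mathcal E(h_+)\le X(h_0)\big(h_0''+O(h_0)\big)-M^2h_0'^2=t^{-2}h_0^2\big(\Phi(k-t)+O(t^2)\big).$$
This is negative if $t_1$ is small.

On $[t_1,2t_1]$ we have $X<0$ once $A$ is large. For $t\ge2t_1$ we have $X\le(a-1)BA$ and $Y\le B^2\tau^2A$. If both are positive, then $\mathcal E\le0$ because $(a-1)B\le M^2$. This proves (3), and (1) is clear.

*The last assertion.* Let $h=\cos^\gamma t$ with $\gamma=a+1$. Put $U=\tan^2t$ and $v=\tau^2F\in[0,1)$. Then $F=(1-v)U$, $E=(1-v)\tan t$ and $\tau^2U(1-v)=v$. Substitution gives
$$X/h=a\gamma U(1-v)+B(av-1),\qquad Y/h=a\gamma v(U+1)-\gamma+B^2\tau^2-aBsv,$$
$$a^2s\tau^2(Fh'+BEh)^2/h^2=a^2sv(1-v)(\gamma U-B)^2 .$$
The terms of $\mathcal E/h^2$ containing the factor $a^2\gamma^2$ sum to
$$a^2\gamma^2v(1-v)U(1+\tau^2U)=a^2\gamma^2vU .$$
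Consequently
$$\frac{\mathcal E}{h^2}=\gamma U\Big[a^2\gamma v-a\gamma(1-v)+a^2Bsv(1-v)+aBv(av-1)-M^2\gamma\Big]+O(1).$$
The bracket is at most $\gamma(a^2+aB-M^2)=-\gamma BM$. So $\mathcal E<0$ when $U$ is large. ∎

### 3.3 A convex solution

We first describe the metric near a vertex. Choose unitary coordinates $(x,y)$ on $\mathbb C^2$ in which the corresponding wall is $y=0$, and let $m\in\{a,b\}$ be its multiplicity. Put $\zeta=y/x$. Then
$$\theta=x^Nd\xi,\qquad g=(1+|\zeta|^2)^{-N}|d\xi|^2,\tag{3.5}$$
where $\xi$ is a holomorphic function of $\zeta$ vanishing to order exactly $m+1$ at $0$.

Write $\xi=\rho e^{i\vartheta}$, with $\vartheta$ a continuous real branch. The directions $\vartheta$ pointing into $D$ form an open interval. Its length is $(b+1)\pi/2$ at $\sigma=\pm\infty$, and $(a+1)\pi$ at $i\pi/2$. A *subsector* is a set $\{0<\rho\le\rho_0,\ \vartheta\in I\}$, where $I$ is a compact subinterval and $\rho_0$ is small.

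Put $\alpha=2/(m+1)$. In the coordinate $\xi$, the Christoffel symbols of $g$ are $O(\rho^{\alpha-1})$, and $\kappa=O(\rho^{\alpha-2})$. At $\sigma=\pm\infty$, the radius $\rho$ is comparable to $\operatorname{sech}^B\sigma$.

We use the following case of a theorem of Guan [9, §5].

> Let $D'$ be a smooth compact domain in a Riemannian surface. Let $\Xi(\eta,p)>0$ be smooth, with $\sqrt\Xi$ convex in $p$. Suppose that a smooth function $\underline f$ on $D'$ has positive definite Hessian and satisfies $\det\nabla^2\underline f\ge\Xi(\eta,d\underline f)$. Then $\det\nabla^2f=\Xi(\eta,df)$ has a smooth solution $f\ge\underline f$ with positive definite Hessian, equal to $\underline f$ on $\partial D'$.

**Proposition 3.3.** *There is a locally convex function $f$ on $D$ which is a locally uniform limit of smooth convex solutions of*
$$\det\nabla^2f_j=M\kappa(|\nabla f_j|^2+\epsilon_j),\qquad\epsilon_j\downarrow0 .$$
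*Its subgradients $p\in\partial f(\eta)$ have the following properties.*

1. *Everywhere $|p|\gtrsim h_-(t)$. On each region $t\ge t_0>0$ we have $|p|\lesssim(\cos t/\sqrt Q)^a$.*
2. *On each subsector, $f\gtrsim\rho$ and $|p|\gtrsim1$, and $f\to0$ as $\rho\to0$.*
3. *For small $t$ we have $|p|\lesssim t^{-k-1}$ and $\arg P=O(t)$ modulo $2\pi$, uniformly in $\sigma$.*

*Proof.* Exhaust $D$ by smooth compact domains $D_j$. If $\epsilon_j$ is small, Guan's theorem gives solutions $f_j\ge f_-$ on $D_j$ which equal $f_-$ on $\partial D_j$.

The difference between $f_j$ and a supersolution has no interior maximum, since $\epsilon_j>0$. So $f_j\le f_+$. Comparing in the same way with a large multiple of the last barrier of Lemma 3.2, we obtain
$$f_j\lesssim\cos^{a+1}t\,\operatorname{sech}^B\sigma\qquad\text{on }t\ge t_0.\tag{3.6}$$
By convexity a subsequence converges locally uniformly. The limit $f$ satisfies (3.6) and $f_-\le f\le f_+$.

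*The bound $f\gtrsim\rho$.* At $\sigma=\pm\infty$ this follows from $f\ge f_-$.

At $i\pi/2$, enlarge $I$ to an interval $I'=[\vartheta_1,\vartheta_2]$ of directions into $D$ which has length greater than $\pi$ and contains $I$ in its interior. Put $\beta=\pi/|I'|<1$ and $\phi=\sin\beta(\vartheta-\vartheta_1)$. For small $\delta>0$, the function
$$h=\phi+\delta(\beta^{-2}\phi^2-1)$$
is positive on $I$, is negative at $\vartheta_1$ and $\vartheta_2$, and satisfies $h''+h>0$ on $I'$.

Let $f_0=\rho h(\vartheta)+\rho^{1+\alpha/2}$. Its Euclidean Hessian is diagonal in the polar frame, with positive entries comparable to $\rho^{\alpha/2-1}$ and $\rho^{-1}$. The Christoffel terms are $O(\rho^{\alpha-1})$, and the right side of (3.3) is $O(\rho^{\alpha-2})$. So $f_0$ is a strict subsolution on a small subsector over $I'$, and it is negative on the two sides of that subsector.

Choose $c>0$ with $cf_0\le f$ on $\rho=\rho_0$. Suppose that $f-cf_0$ were negative somewhere in the subsector. Then, for large $j$, the function $f_j-cf_0$ would have a local minimum in a fixed compact subset of the interior. This is impossible because $f_0$ is strict and $\epsilon_j\to0$. Hence $f\ge cf_0$, and $f\gtrsim\rho$ over $I$.

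*Lower bounds for $|p|$.* Since $\psi_t<0$, each region $\{t\ge t_0\}$ is locally convex. Given $\eta=\sigma_0+it_0$, take a shortest path in the completion of this region from $\eta$ to the set $\{t=\pi/2\}\cup\{\sigma=\pm\infty\}$. It is a geodesic in $D$ until its endpoint, where $f$ tends to zero by (3.6).

By convexity, $|p|$ is at least $f(\eta)$ divided by the length of this path. The length is $O(\operatorname{sech}^B\sigma_0)$, and it is $O(\rho)$ near $i\pi/2$. This gives the lower bounds in (1) and (2).

*Upper bounds for $|p|$.* Put $\varepsilon=\frac12\min(t,\pi/2-t)$. On the Euclidean $\varepsilon$-disc about $\eta$, the Euclidean gradient of $\psi$ is $O(1/\varepsilon)$. Since $f$ is convex and nonnegative,
$$|p|\lesssim\varepsilon^{-1}e^{-\psi(\eta)}\sup f ,$$
with the supremum taken over that disc. Together with (3.6) and $f\le f_+$, this gives the upper bounds in (1) and (3).

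*The argument of $P$.* A geodesic of the form $t=t(\sigma)$ satisfies $t''=(1+t'^2)(\psi_t-\psi_\sigma t')$. For small $t$ we have $\psi_t=O(t)$ and $\psi_\sigma=O(1)$. So a geodesic with horizontal initial direction stays at a comparable height for a fixed $\sigma$-distance on either side. Convexity and $f\le f_+$ now give
$$|p_\sigma|\lesssim t^{-k}\operatorname{sech}^B\sigma .$$
Next, $f(\sigma+2it)\le\frac34f(\sigma+it)$ for small $t$. The short geodesic joining these two points has initial direction $\partial_t+O(t)$. Convexity along it gives
$$-p_t\gtrsim t^{-k-1}\operatorname{sech}^B\sigma .$$
By (3.2), $\arg P=O(t)$ modulo $2\pi$. ∎

## 4 Immersed special Lagrangian smoothings

**Theorem 4.1.** *The cones $C_{1,4}\subset\mathbb C^{10}$ and $C_{2,4}\subset\mathbb C^{16}$ have exact immersed smoothings of rate $\lambda_*$. Here $\lambda_*=2\sqrt7-4$ and $\lambda_*=\sqrt{69}-7$ respectively. Each smoothing passes twice through the origin.*

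We build an SL cycle from the function $f$ of Proposition 3.3, prove that it is a union of smooth sheets, and then examine its end.

### 4.1 The special Lagrangian cycle

Let $\Gamma=\{(\eta,p):p\in\partial f(\eta)\}$. Locally, adding a fixed multiple of $|\eta|^2$ makes all the $f_j$ convex in the Euclidean sense.

By Minty's observation, a monotone subset of $\mathbb R^2\times\mathbb R^2$ lies in the graph of a $1$-Lipschitz map over the diagonal. Hence $\Gamma$ is a Lipschitz surface. The graphs of $df_j$ converge to it locally as currents, with multiplicity one.

The projection $\Gamma\to D$ is proper and has convex fibres. By the Vietoris–Begle theorem, $\Gamma$ is connected and $H^1(\Gamma;\mathbb Z)=0$. The part of $\Gamma$ over $\{t<t_0\}$ is connected for the same reason.

Since $P\ne0$ on $\Gamma$, it has a continuous argument. By Proposition 3.3(3) we may choose this argument to be $O(t)$ for small $t$. Take $\arg\cosh\eta=0$ on $t=0$. Then (3.1) determines $u$, and so embeds $\Gamma$ in $\mathbb C^2$.

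By Lemma 3.1, in the limit $\omega$ and $\operatorname{Im}d\theta$ vanish on $\Gamma$, while $\operatorname{Re}d\theta\ge0$. So the embedding of $\Gamma\times H/H_0$ in $\mathbb C^N$, suitably oriented, defines a multiplicity one current $T$ calibrated by $\operatorname{Re}\Omega$.

Let $\mathcal S$ be the union of the $H$-orbits of the walls. It is a closed set of dimension at most $N-\min(a,b)\le N-2$.

The embedding is proper in $\mathbb C^N\setminus\mathcal S$. Indeed, consider a sequence leaving every compact subset of $\Gamma$, with $|z|$ bounded. By Proposition 3.3(1), $t$ stays away from $0$. After passing to a subsequence, either $\eta$ tends to a vertex, or $\eta$ tends to another point of $t=\pi/2$ and then $z\to0$. In both cases the limit points lie in $\mathcal S$.

**Lemma 4.2.** *The current $T$ is an SL cycle. Its density at infinity is at most that of $C$, and its density at the origin is at most $2$.*

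*Proof.* The mass of $T$ over a part of $\Gamma$ is $c_0\int\operatorname{Re}d\theta$, for a constant $c_0$. Let $\ell(t)$ be the $g$-length of the horizontal line at height $t$. The same formula shows that
$$\operatorname{vol}(C\cap B_r)=c_0r^N\ell(0),\qquad\operatorname{vol}(V\cap B_r)=\tfrac12c_0r^N\ell(\pi/2).$$

Put $R=r^N$. By convexity, the field $R\nabla f_j/\max(R,|\nabla f_j|)$ has nonnegative divergence. Its divergence is $\Delta f_j$ where $|\nabla f_j|<R$. For a rectangle $D'=\{|\sigma|<\sigma_1,\ t_1<t<t_2\}$ and large $j$, we therefore have
$$\int_{D'\cap\{|\nabla f_j|<R\}}\Delta f_j\,dA\le\int_{\partial D'}\min(R,|\nabla f_j|).$$
Let $j\to\infty$, then $\sigma_1\to\infty$, and then $t_2\to\pi/2$. The lengths of the vertical sides tend to zero. The contribution of the top side tends to zero by Proposition 3.3(1).

So the part of $T$ in $B_r$ lying over $t>t_1$ has mass at most $c_0r^N\ell(t_1)$. Letting $t_1\to0$ gives local finiteness and the bound at infinity. As $r\to0$, all of $T\cap B_r$ lies over $t>t_1(r)$, where $t_1(r)\to\pi/2$. This gives the bound at the origin.

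Finally, $\partial T$ is a locally flat $(N-1)$-chain supported in the $\mathcal H^{N-1}$-null set $\mathcal S$. Hence it vanishes [7, 4.1.20]. ∎

The last argument has a useful consequence. Suppose that the part of $\Gamma$ lying in an $H$-invariant open set splits into finitely many open and closed pieces. Then each piece defines an SL cycle in that open set.

### 4.2 Regularity

**Proposition 4.3.** *Near every point, $T$ is a finite sum of smooth multiplicity one submanifolds. Exactly two of them pass through the origin.*

*Proof.* By Allard's theorem [23], an SL cycle is smooth near any point of density one. We consider three kinds of point.

*Points off $\mathcal S$.* A tangent cone is the product of the tangent space of the orbit with an SL cone in $\mathbb C^2$. That cone is a union of planes. It is also a multiplicity one Lipschitz graph, so it is a single plane.

*The origin.* By Proposition 3.3(1) and (2), $|p|$ is bounded below over the line $\sigma=0$. Near the origin, $T$ is therefore the sum of two SL cycles, lying over $\sigma>0$ and $\sigma<0$. Both contain the origin in their support, by Proposition 3.3(1). Each has density at least one there, so by Lemma 4.2 each has density exactly one.

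*Nonzero points of $\mathcal S$.* Fix such a point and a small invariant neighbourhood of its orbit. On the corresponding part of $\Gamma$, the norm $|p|$ is bounded above and below. By Proposition 3.3(1), this part lies over fixed subsectors at the vertices, and $\rho\to0$ as the neighbourhood shrinks.

Work at one vertex, in the coordinates (3.5), and identify covectors with complex numbers using $\xi$. Since $p=-\operatorname{Im}\theta$, we have
$$\bar p=ix^N .$$
The subgradients are bounded on subsectors, and the Christoffel symbols are $O(\rho^{\alpha-1})$. So for a large constant $A$, the function
$$\tilde f=f+A\rho^{1+\alpha}$$
is locally convex in the Euclidean sense on our subsector. Its subgradients are $\tilde p=p+O(|\zeta|^2)$.

Convexity along rays and Proposition 3.3(2) give
$$\operatorname{Re}(\tilde p\,e^{-i\vartheta})\ge\tilde f/\rho\gtrsim1 .$$
Thus, for some $\delta>0$, the angle $\vartheta$ is within $\pi/2-\delta$ of a value of $\arg\tilde p$.

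Near the given orbit, $x$ is close to one of finitely many values. It follows that $T$ splits there into finitely many SL cycles, each lying over a convex sector of angle less than $\pi$. On each of these pieces, the set of pairs $(\xi,\tilde p)$ is monotone.

Consider one piece and a point $(x_0,0)$ of its support. The normal slice to the orbit is $\mathbb C\times\mathbb C^{m+1}$, and the stabilizer acts transitively on the unit sphere of $\mathbb R^{m+1}$. So a tangent cone is the product of the tangent space of the orbit with
$$\{(x,ye):(x,y)\in\Gamma_\infty,\ e\in S^m\}.$$
Here $\Gamma_\infty$ is a conical integral $2$-cycle in $\{y\neq0\}$. It is a limit of dilations of our piece of $\Gamma$ about $(x_0,0)$. The set $y=0$ carries no mass, for dimension reasons.

Dilate by $1/r$, and let $p_0$ be the covector corresponding to $x_0$. The functions $\xi/r^{m+1}$ and $(\tilde p-p_0)/r$ converge to constant multiples of $y^{m+1}$ and $\bar x$. After rotating the coordinates $x$ and $y$, we obtain the following properties.

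(a) The cycle $\Gamma_\infty$ is Lagrangian, and $y^mdx\wedge dy$ is real and positive on it.

(b) On $\Gamma_\infty$, the angle $(m+1)\arg y$ lies in an interval of length less than $\pi$.

(c) For any two points $(x,y)$ and $(x',y')$ of $\Gamma_\infty$,
$$\operatorname{Im}\big[(x-x')(y^{m+1}-y'^{\,m+1})\big]\le0 .$$

(d) The cycle $\Gamma_\infty$ has multiplicity one.

Properties (c) and (d) come from monotonicity. For (d), note that in the rescaled variables the dilated surfaces are positively oriented subsets of $1$-Lipschitz graphs over the diagonal.

By (a), the tangent plane at $(x,y)$ is spanned by the position vector and the vector $(-\bar y^{m+1},\bar x\bar y^m)$. The link of $\Gamma_\infty$ is therefore a locally finite union of complete integral curves of this vector field.

Along such a curve $\mathcal I=\operatorname{Im}(xy^{m+1})$ is constant, and $(\arg y)'=-\mathcal I/|y|^2$. If $\mathcal I\ne0$, then $\arg y$ is unbounded, contrary to (b). So $\mathcal I=0$, and $\Gamma_\infty$ is a union of half-planes
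$$\Pi_\phi=\{(e^{-i(m+1)\phi}x_1,\ e^{i\phi}y_1):x_1\in\mathbb R,\ y_1>0\}.$$

Suppose that two of them occur, say $\Pi_\phi$ and $\Pi_{\phi'}$. Apply (c) to the points $(e^{-i(m+1)\phi}x_1,e^{i\phi})$ and $(0,e^{i\phi'})$. This gives
$$x_1\sin\big((m+1)(\phi'-\phi)\big)\ge0\qquad\text{for all }x_1\in\mathbb R .$$
By (b), $\phi=\phi'$. So $\Gamma_\infty$ is a single half-plane. By (d), the tangent cone is a plane of multiplicity one. ∎

### 4.3 The end

*Proof of Theorem 4.1.* The local sheets of Proposition 4.3 meet one another only in $\mathcal S$. They therefore fit together into a manifold $L$ with a proper SL immersion whose image is $T$.

The complement of the preimage of $\mathcal S$ in $L$ is $\Gamma\times H/H_0$, which has $b_1=0$. Every loop in $L$ can be pushed off the preimage of $\mathcal S$, since that set is closed and $\mathcal H^{N-1}$-null. Hence $b_1(L)=0$, and $L$ is exact.

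By Proposition 3.3(1), points of $\Gamma$ with large $|z|$ have small $t$. Proposition 3.3(3) and (3.4) then give
$$t\lesssim|z|^{-N/(k+1)}=|z|^{\lambda_*-2},\qquad\arg u=O(t).$$
So the points of $T$ at radius $r$ lie within distance $O(r^{\lambda_*-1})$ of $C$. In particular, every tangent cone of $T$ at infinity is supported on $C$. By the constancy theorem and Lemma 4.2, it equals $C$ with multiplicity one.

Allard's theorem now shows that, outside a compact set, $T$ is a normal graph over $C$ with small gradient. The graphing section is $O(r^{\lambda_*-1})$ and solves the minimal surface system. Interior estimates on dyadic annuli show that its gradient is $O(r^{\lambda_*-2})$. Thus $L$ is a smoothing of rate $\lambda_*$. ∎

**Remark 4.4.** By Theorem 2.2, these smoothings have no rate below $\lambda_*$. By Theorem 2.6, their self-intersections cannot be removed among exact smoothings. Their dilations converge to $C$, so the singularities $C_{1,4}$ and $C_{2,4}$ are limits of smooth exact immersed SL submanifolds.

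## Appendix A Comparisons with other results in the literature

### A.1 Stable cones

Ohnita [21] showed that the cones with $n=3$ are stable in the sense of Joyce. An exact SL current asymptotic to a stable cone with connected link is a translate of that cone. See Ye [26, Corollary 1.6], which also covers products with $\mathbb R^k$, and the earlier result of Li and Székelyhidi [19] quoted there.

We therefore claim little novelty for the case $n=3$. The cones with $n\geq4$ are unstable, and those results do not apply to them. Theorem 4.1 shows that their conclusion can actually fail for these cones.

The moment map argument in Theorem 2.2 is that of Haskins [11] and Haskins–Pacini [12]. Imagi [14] used the same idea for varifolds asymptotic to the Harvey–Lawson cone. The invariant SL submanifolds were classified by Castro and Urbano [4].

### A.2 Lagrangian fillings

Characteristic numbers formed from Borel classes are a standard tool in Lagrangian cobordism; see Audin [1]. Theorem 2.3 applies that tool to the cones of [12]. It extends the cobordism obstruction for $SU(3)/SO(3)$ in [12, Theorem 2.2].

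Bounding Floer degrees by Lagrangian angles goes back to Thomas and Yau [25]; see also Imagi, Joyce and Oliveira dos Santos [15]. Restrictions on the homology of exact fillings, in the spirit of Lemma 2.5, appear in [5] and [18]. For the nonexistence of exact fillings of the Clifford Legendrian, see [3] and the references there.

### A.3 Constructions with symmetry

Joyce [17] reduced $U(1)$-invariant SL $3$-folds to an elliptic equation in two variables. Bhattacharya, Orriols and Skorobogatova [2] recently used a rank two polar representation to construct a singular graphical SL cone. Our use of barriers modelled on a Jacobi field is inspired by the theory of minimizing hypercones [10]. I have not found equation (3.3), or the smoothings of Theorem 4.1, in the literature.
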